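\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\WLCS}{\mathrm{WLCS}}
\newcommand{\cat}{\mathop{\bigcirc}\nolimits}

\title{Simple Proofs for Sketching, Streaming, and\\
Fine-Grained Complexity of (Weighted) LCS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann and Chaudhury proved that a string over $\sigma$ symbols can be
compressed in one pass to $\Oh(L^{\sigma-1})$ runs without changing its
subsequences of length at most~$L$. We give a short proof of this theorem.
It uses one counter per alphabet symbol, and the size bounds follow because
the sorted list of counters increases lexicographically.

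We also reprove their application, which determines the time complexity of
Weighted LCS under the Strong Exponential Time Hypothesis. Here a direct
reduction, analyzed by the pigeonhole principle, replaces the hardness
theorem for binary LCS on which their proof relies. Both proofs are
self-contained.
\end{abstract}

\section{Introduction}

\subsection{Sketching and Streaming LCS}

The Longest Common Subsequence problem (LCS) asks for a longest string that
can be obtained from each of two strings $x,y$ by deleting symbols. Suppose
that we only want to know whether its length reaches a threshold~$L$, but
cannot store the input. There are two standard models.
\begin{itemize}
\item \emph{Sketching:} The strings are compressed separately, and the
answer must be computed from the two compressed versions.
\item \emph{Streaming:} An algorithm with little memory makes a single pass
over $x$ followed by~$y$.
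\end{itemize}
The answer depends only on the subsequences of length at most $L$ of the two
strings. Hence, the following main theorem of Bringmann and Chaudhury solves
both problems with $\Oh(L^{\sigma-1}\log L)$ bits. Here $\sigma$ is the size
of the alphabet $\Sigma$, which is regarded as a constant.

\begin{theorem}[{\cite[Theorem 1]{BC18}}]\label{thm:sketch}
There is a deterministic one-pass algorithm that, given $L$ and a string $x$
over $\Sigma$, outputs a subsequence $C_L(x)$ of $x$ that has
\textup{(1)}~length $\Oh(L^\sigma)$,
\textup{(2)}~$\Oh(L^{\sigma-1})$ runs, each of length at most~$L$, and
\textup{(3)}~the same subsequences of length at most $L$ as~$x$.
The algorithm uses $\Oh(L^{\sigma-1}\log L)$ bits of memory and time
$\Oh(1)$ per symbol.
\end{theorem}

The original proof deletes a symbol if, for some subalphabet $S$ containing
it, the symbol directly follows $L$ substrings that each use exactly the
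symbols of~$S$. An exchange argument justifies this rule, and an induction
on $|S|$ counts the runs. A second algorithm then implements the rule, with
a counter and a set for each of the $2^\sigma$ subalphabets.

Our proof (Section~\ref{sec:sketch}) has no subalphabets, no exchange
argument, and no induction on the alphabet. We take a counter algorithm of
Fleischer and Kufleitner~\cite{FK18} and discard a symbol whenever its
counter equals~$L$. The theorem is then read off from the counters:
\begin{itemize}
\item After $j$ symbols of a subsequence have been matched greedily, all
counters are at most~$j$. This gives~(3).
\item Every symbol that we keep increases the sorted list of counters
lexicographically. This gives~(1).
\item At the start of a run, the two largest counters differ by at most~$1$.
This saves a factor $L$ in the same count and gives~(2).
\end{itemize}
The hidden constants improve as well. We spend $\Oh(\sigma)$ operations per
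symbol, and the bound $2(L+1)^{\sigma-1}-1$ on the number of runs
in~\cite{BC18} becomes $2\binom{L+\sigma-1}{\sigma-1}-1$.

\subsection{WLCS: Hardness without alignment gadgets}

In \emph{Weighted LCS} (WLCS)~\cite{ABV15}, the input consists of strings
$x,y$ of lengths $n\ge m$ and weights $W\colon\Sigma\to\mathbb{N}$. The
weight $W(z)$ of a string $z$ is the sum of the weights of its symbols, and
we ask for the largest weight $\WLCS(x,y)$ of a common subsequence. The
second main theorem of Bringmann and Chaudhury determines the complexity of
this problem under the Strong Exponential Time Hypothesis (SETH).

\begin{theorem}[{\cite[Theorem 2]{BC18}}]\label{thm:wlcs}
WLCS has an algorithm running in time $\Oh(\min\{nm,n+m^\sigma\})$.
Conversely, fix an integer $\sigma\ge2$ and reals $\alpha\ge1$ and
$\delta>0$. Unless SETH fails, no algorithm solves the instances with
$|\Sigma|=\sigma$ and $n=\Theta(m^\alpha)$ in time
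$\Oh(\min\{nm,n+m^\sigma\}^{1-\delta})$.
\end{theorem}

The upper bound follows from Theorem~\ref{thm:sketch} by the dynamic program
of~\cite{BC18}, which we include in Section~\ref{sec:upper} for completeness.

The original lower bound imports the reduction from Orthogonal Vectors to
binary LCS by Bringmann and K\"unnemann~\cite{BK15}, which nests three
levels of alignment gadgets. We show in Section~\ref{sec:lower} that weights
make this machinery unnecessary. If the symbol $1$ is heavy, then every $1$
of $y$ has to be matched, and it only remains to count unmatched zeros
of~$x$. To pass to larger alphabets we use the selection gadget
of~\cite{BC18}. With a different choice of its arity and of the padding, one
construction covers the three ranges of $\alpha<\sigma$ that are treated
separately there.

\subsection{Further Related Work}

Having the same subsequences of length at most $L$ is known in formal
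language theory as Simon's congruence~\cite{Simon72}. Strings with
properties (1) and~(3) were known to exist in that area. Masopust and
Thomazo~\cite{MT15} obtained the bound $\binom{L+\sigma}{\sigma}-1$, phrased
as a bound on the depth of automata, and we recover the same value. See also
the small-subword theorem of Karandikar and Schnoebelen~\cite{KS19}.
Karandikar, Kufleitner, and Schnoebelen~\cite{KKS15} showed that the
congruence has $2^{\Theta(L^{\sigma-1}\log L)}$ classes for $\sigma\ge2$.
Lower bounds on the sketch size are proved in~\cite[Section~3]{BC18}; they
are not part of the two theorems above, and we do not revisit them.

Our update rule is that of \cite[Algorithm~1]{FK18}, where it forms the
first pass of a normal form computation. Its counters correspond to Simon's
side distances (see~\cite{PSVV23}), and Claim~\ref{cl:correct} is
essentially a one-sided form of the deletion rule
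in~\cite[Proposition~1]{FK18}. To our knowledge, what is new is the use of
the sorted counters to bound both the length and the number of runs.

Our reduction borrows three standard devices from~\cite{BI15,ABV15,BK15}: a
dummy gadget that is just worse than an orthogonal vector, the repetition of
one list of vectors, and long paddings that absorb the unused part of this
list. Related recent reductions are those of Boneh, Golan, and
Kociumaka~\cite{BGK26} for dynamic time warping, which also encodes
coordinates in run lengths and alternates vector gadgets with fixed ones,
and of Gorbachev~\cite{Gor26} for binary edit distance with a large weight.

\subsection{Notation}

We write $y\preceq x$ if $y$ is a subsequence of~$x$. The length of $x$ is
$|x|$, and $|x|_c$ counts the occurrences of $c$ in~$x$. Symbols and
substrings are denoted by $x[i]$ and $x[i\ldots j]$, concatenation by
juxtaposition or $\bigcirc$, and repetition by~$x^k$. A \emph{run} is a
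maximal substring of equal symbols. Constants in $\Oh$-notation may depend
on $\sigma$ and~$\alpha$, and $\log L$ means $\max\{1,\log_2L\}$. As usual,
operations on counters and weights take unit time, and we ignore the cost of
evaluating parameters such as~$\lceil m^\alpha\rceil$.

\section{Sketching LCS}\label{sec:sketch}

We prove Theorem~\ref{thm:sketch} by analyzing Algorithm~\ref{alg:sketch}.

\begin{algorithm}[H]
\caption{Computing $C_L(x)$ with one counter per alphabet symbol}
\label{alg:sketch}
\begin{algorithmic}[1]
\State $C_L(x)\gets$ the empty string, and $d_c\gets0$ for all $c\in\Sigma$
\For{each symbol $a$ of $x$, from left to right}
  \If{$d_a<L$}
    \State append $a$ to $C_L(x)$ \Comment{the symbol is \emph{kept}}
    \State $d_a\gets d_a+1$
    \State $d_c\gets\min\{d_c,d_a\}$ for all $c\in\Sigma$
  \EndIf
\EndFor
\State \Return $C_L(x)$
\end{algorithmic}
\end{algorithm}

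The counters stay in $\{0,\ldots,L\}$ and change only when a symbol is kept,
as follows.
\begin{itemize}
\item[$(*)$] If $a$ is kept while $d_a=v$, then $d_a$ and all counters larger
than $v$ are set to $v+1$. The other counters do not change.
\end{itemize}
In particular, $d_a$ is a largest counter afterwards, and no other counter
has increased.

\begin{claim}\label{cl:correct}
If $y\preceq x$ and $|y|\le L$, then $y\preceq C_L(x)$.
\end{claim}

\begin{proof}
Match $y$ greedily: let $i_0=0$, and let $i_j$ be the first position after
$i_{j-1}$ with $x[i_j]=y[j]$. We show by induction that all counters are at
most $j$ after reading $x[1\ldots i_j]$. This holds for $j=0$. For $j\ge1$,
the symbol $y[j]$ does not occur strictly between positions $i_{j-1}$
and~$i_j$, so its counter is still at most $j-1<L$ when we reach~$i_j$. Thus
$x[i_j]$ is kept, and by $(*)$ all counters are at most $j$ afterwards. This
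completes the induction and shows that every $x[i_j]$ is kept.
\end{proof}

The \emph{state} of the algorithm is the list $s_1\le\dots\le s_\sigma$ of
its counter values in sorted order. For example, let $\Sigma=\{a,b,c\}$ and
$L=2$. The following input produces the states below it, where a dash marks
a discarded symbol.
\[
\begin{array}{l|ccccccccc}
x            & a   & a   & a         & b   & a   & b   & a         & c   & a\\\hline
\text{state} & 001 & 002 & \text{--} & 011 & 012 & 022 & \text{--} & 111 & 112
\end{array}
\]

\begin{claim}\label{cl:lex}
Every kept symbol strictly increases the state in lexicographic order.
\end{claim}

\begin{proof}
Let $a$ be kept while $d_a=v$, and let $p$ be the last index with $s_p=v$.
By $(*)$, the new state is $(s_1,\ldots,s_{p-1},v+1,\ldots,v+1)$.
\end{proof}

\begin{claim}\label{cl:run}
Let $\sigma\ge2$. Right after the first symbol of a run of $C_L(x)$ is kept,
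we have $s_\sigma-s_{\sigma-1}\in\{0,1\}$.
\end{claim}

\begin{proof}
Let this symbol be $a$, kept while $d_a=v$. Just before, some $b\ne a$ has a
largest counter: take the previously kept symbol, or any $b\ne a$ if there
is none. So $d_b\ge v$. By $(*)$, afterwards $d_b\ge v$ still holds, and
$d_a=v+1$ is a largest counter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Property (3) follows from $C_L(x)\preceq x$ and Claim~\ref{cl:correct}.

By Claim~\ref{cl:lex}, the initial state and the states after the kept
symbols are pairwise distinct. There are $\binom{L+k}{k}$ sorted lists of
$k$ numbers from $\{0,\ldots,L\}$. Hence
$|C_L(x)|<\binom{L+\sigma}{\sigma}=\Oh(L^\sigma)$, which is~(1).

A state as in Claim~\ref{cl:run} is determined by $s_1,\ldots,s_{\sigma-1}$
and one bit, and the initial state is of this kind. So there are fewer than
$2\binom{L+\sigma-1}{\sigma-1}=\Oh(L^{\sigma-1})$ runs; for $\sigma=1$ this
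is trivial. Along a run of $a$, the counter $d_a$ grows by one per symbol,
so the run has length at most~$L$. This is~(2).

Finally, store each run of $C_L(x)$ as a symbol and a length. Together with
the counters this takes $\Oh(L^{\sigma-1}\log L)$ bits. An input symbol
affects only the $\sigma$ counters and the last run, so it is processed in
constant time.
\end{proof}

\section{Weighted LCS}\label{sec:upper}

We next derive the upper bound of Theorem~\ref{thm:wlcs},
following~\cite[Section~4]{BC18}. A common subsequence has length at
most~$m$, so by Theorem~\ref{thm:sketch} we may replace $x$ by $C_m(x)$, in
time $\Oh(n)$. The new string has $r=\Oh(\min\{n,m^{\sigma-1}\})$ runs. The
next lemma thus gives total time $\Oh(n+rm)=\Oh(\min\{nm,n+m^\sigma\})$.

\begin{lemma}\label{lem:rle}
If $x$ is given as a list of $r$ runs, then $\WLCS(x,y)$ can be computed in
time $\Oh(rm)$.
\end{lemma}

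\begin{proof}
We process $x$ run by run. For the prefix $u$ processed so far, we store
$T(j)=\WLCS(u,y[1\ldots j])$ for $0\le j\le m$; initially these values
are~$0$. Let $c^\ell$ be the next run, and set $p_j=|y[1\ldots j]|_c$ and
$h(k)=T(k)-W(c)p_k$. Then
\[
\WLCS(uc^\ell,y[1\ldots j])
=W(c)p_j+\max\{h(k)\mid 0\le k\le j,\ p_j-p_k\le\ell\}.
\]
Indeed, the term for $k$ is attained by appending $c^{p_j-p_k}$ to an
optimal solution for~$T(k)$. Conversely, any common subsequence can be
written as $zc^t$ with $z\preceq u$ and $t\le\ell$. The largest $k\le j$
with $p_j-p_k=t$ satisfies $z\preceq y[1\ldots k]$, so the term for $k$ is
at least~$W(zc^t)$.

The admissible $k$ form a window that ends at $j$ and whose left end never
moves left as $j$ grows. Keep a list of the indices in the window whose
$h$-value exceeds all later ones in the window; its first entry attains the
maximum. To advance to $j$, remove entries $k$ from the back while
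$h(k)\le h(j)$, append~$j$, and remove from the front the entries that have
left the window. Each index is inserted once and removed at most once, so a
run takes time~$\Oh(m)$.
\end{proof}

\section{Conditional lower bound for Weighted LCS}\label{sec:lower}

It remains to prove the lower bound of Theorem~\ref{thm:wlcs}. We use SETH
in the following form.

\medskip\noindent
\textbf{Strong Exponential Time Hypothesis~\cite{IPZ01}:}
\emph{There is no $\gamma>0$ such that, for every $k$, the $k$-SAT problem
on $N$ variables can be solved in time $\Oh(2^{(1-\gamma)N})$.}

\medskip
The reduction passes through \emph{Orthogonal Vectors} (OV), where we are
given lists $A,B$ of vectors in $\{0,1\}^D$ and look for $a\in A$ and
$b\in B$ that have no common $1$-coordinate. We write $a\perp b$ for such a
pair, and $\bar b$ for the coordinatewise complement of~$b$.

We begin with two symbols and two lists $A=(a_1,\ldots,a_M)$ and
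$B=(b_1,\ldots,b_M)$ of equal size. Our \emph{blocks} are the strings
\[
G(v)=11\,0^{v[1]}\,1\,0^{v[2]}\,1\cdots0^{v[D]}\,1
\quad\text{for }v\in\{0,1\}^D,
\qquad\text{and}\qquad E=1\,0\,1^{D+1}.
\]
Every block has exactly $D+2$ ones, starts and ends with a one, and has no
substring~$00$. Comparing the gaps between consecutive ones gives
\begin{equation}\label{eq:blocks}
G(a)\preceq G(\bar b)\iff a\perp b,
\qquad\text{and}\qquad E\not\preceq G(\bar b).
\end{equation}
On the other hand, $E$ becomes a subsequence of every $G(\bar b)$ once its
zero is deleted. Let $Z=3M(D+5)$ and define
\begin{align*}
x_A&=\Big(\cat_{i=1}^M E\;00\;G(a_i)\;00\Big)^3\;0^e\;1,\\
y_B&=0^Z\,\Big(\cat_{j=1}^M G(\bar b_j)\;0^{D+4}\Big)\,0^Z\;1,
\end{align*}
where $e\ge0$ is chosen so that $|x_A|_0=Z$. Both strings have length
$\Theta(MD)$, and $y_B$ has $q=M(D+2)+1$ ones.

\begin{lemma}\label{lem:binary}
Let $W(0)=1$ and $W(1)>|y_B|$, and set $\tau=qW(1)+Z-(M-1)$. For every
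$p\ge0$, we have $\WLCS(x_A0^p,y_B)\ge\tau$ if and only if $a_i\perp b_j$
for some $i,j$.
\end{lemma}

\begin{proof}
Suppose that $a_i\perp b_j$. Select $M$ blocks of $x_A$: the block $G(a_i)$
in the second of the three repetitions, the $j-1$ nearest copies of $E$ to
its left, and the $M-j$ nearest copies of $E$ to its right. Delete from
$x_A$ the zero of each selected~$E$, and all ones outside the selected
blocks except for the final one. The remaining string has weight~$\tau$. It
is a subsequence of~$y_B$, because the $k$-th selected block now fits into
$G(\bar b_k)$, at most $D+4$ zeros lie between consecutive selected blocks,
and at most $Z$ zeros lie before the first and after the last.

Conversely, fix a common subsequence of weight at least~$\tau$, viewed as an
order-preserving matching between positions. Every one of $y_B$ is matched,
since otherwise the weight is at most $(q-1)W(1)+|y_B|<qW(1)\le\tau$. As
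$y_B$ ends with a one, the padding $0^p$ is unmatched. By the choice
of~$\tau$, at most $M-1$ zeros of $x_A$ are unmatched.

Let $I_j$ be the substring of $x_A$ from the partner of the first one of
$G(\bar b_j)$ to the partner of its last one. These $M$ substrings are
disjoint, so by the pigeonhole principle some $I_j$ has all its zeros
matched, necessarily into $G(\bar b_j)$. Any two zeros of $G(\bar b_j)$ have
a matched one between them, so $I_j$ has no substring~$00$. Thus $I_j$ lies
within a single block of~$x_A$. Since $I_j$ contains $D+2$ matched ones, it
is the whole block, and all its symbols are matched into $G(\bar b_j)$.
By~\eqref{eq:blocks}, this block is some $G(a_i)$ with $a_i\perp b_j$.
\end{proof}

Each further alphabet symbol allows us to take the maximum over $t$
instances, while adding fewer than $2t$ symbols to the second string. This
is the selection gadget of~\cite{BC18}.

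\begin{lemma}\label{lem:select}
Let $t\ge2$, let $u_1,\ldots,u_t,w$ be strings without the symbol~$c$, and
let $W(c)>W(w)$. Then
\[
\WLCS(u_1\,c\,u_2\,c\cdots c\,u_t,\ c^{t-1}\,w\,c^{t-1})
=(t-1)W(c)+\max_i\WLCS(u_i,w).
\]
\end{lemma}

\begin{proof}
The common subsequences that use all $t-1$ copies of $c$ in the first string
are exactly the strings $c^{i-1}zc^{t-i}$ with $z\preceq u_i$ and
$z\preceq w$. Any other common subsequence has weight at most
$(t-2)W(c)+W(w)<(t-1)W(c)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:wlcs}]
Let $\Sigma=\{0,\ldots,\sigma-1\}$. If $\alpha\ge\sigma$, then
$\min\{nm,n+m^\sigma\}=\Theta(n)$. Here the bound holds unconditionally: for
$y=1^m$ and unit weights, an algorithm must read $\Omega(n)$ symbols to
distinguish $x=0^n$ from the strings with a single one.

Now let $\alpha<\sigma$ and $\beta=\min\{\alpha,\sigma-1\}$. Then
$1\le\beta\le\alpha<\beta+1$ and
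$\min\{nm,n+m^\sigma\}=\Theta(m^{\beta+1})$. Consider an OV instance with
$|B|=M\ge2$ and $1\le|A|\le M^\beta$. Let $t\ge2$ be the smallest integer
with $t^{\sigma-2}\ge M^{\beta-1}$. Since $\beta-1\le\sigma-2$, it exists
and $t\le M$. Moreover, $g:=t^{\sigma-2}=\Oh(M^{\beta-1})$. Repeating
vectors if necessary, split $A$ into lists $A_1,\ldots,A_g$ of size~$M$. Set
\[
m=|y_B|+2(\sigma-2)(t-1)=\Theta(MD),\qquad
p=\lceil m^\alpha\rceil,\qquad W(c)=(m+1)^c.
\]
With these weights, every symbol is heavier than any string of at most $m$
smaller symbols.

Start with the list of strings $x_{A_1},\ldots,x_{A_{g-1}},x_{A_g}0^p$ and
with $y=y_B$. For $c=2,\ldots,\sigma-1$, divide the current list into groups
of $t$ strings, join each group into one string with separator~$c$, and
replace $y$ by $c^{t-1}yc^{t-1}$. In the end, $|y|=m$ and the list consists
of a single string $x$ of length $n=p+\Oh(M^\beta D)=\Theta(m^\alpha)$, with
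$n\ge m$. The construction takes time $\Oh(m^\alpha)$. By
Lemma~\ref{lem:select}, round $c$ increases the maximum of $\WLCS(u,y)$ over
the strings $u$ in the list by exactly $(t-1)W(c)$. The threshold $\tau$ of
Lemma~\ref{lem:binary} is the same for all~$A_i$. Hence $A$ and $B$ contain
an orthogonal pair if and only if
\[
\WLCS(x,y)\ge\tau+(t-1)\sum_{c=2}^{\sigma-1}W(c).
\]

An algorithm violating the theorem runs in time
$\Oh(m^{\beta+1-\varepsilon})$ for some $\varepsilon>0$, and we may decrease
$\varepsilon$ so that $\alpha\le\beta+1-\varepsilon$. It then solves our OV
instances in time $\Oh((MD)^{\beta+1-\varepsilon})$.

We conclude with the reduction of Williams~\cite{Wil05}. Take a $k$-CNF
formula with $N$ variables and $D=\Oh(N^k)$ distinct clauses, and encode a
partial assignment by the indicator vector of the clauses in which it makes
no literal true. Let $B$ encode the $M=2^{\lceil N/(\beta+1)\rceil}$
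assignments to the first $\lceil N/(\beta+1)\rceil$ variables, and let $A$
encode the at most $M^\beta$ assignments to the others. The orthogonal pairs
correspond to the satisfying assignments. So for every $k$ we can solve
$k$-SAT in time $2^{(1-\varepsilon/(\beta+1))N}N^{\Oh(k)}$. As $\varepsilon$
and $\beta$ do not depend on~$k$, this contradicts SETH.
\end{proof}

\end{document}
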